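\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks[1]

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{exam}[lemma]{Example}
\numberwithin{equation}{section}

\newcommand{\rz}{\mathbb{R}}
\newcommand{\cz}{\mathbb{C}}
\newcommand{\ez}{\mathbb{E}}
\newcommand{\fz}{\mathbb{F}}
\newcommand{\pz}{\mathbb{P}}
\newcommand{\ax}{\mathcal{A}}
\newcommand{\cx}{\mathcal{C}}
\newcommand{\fx}{\mathcal{F}}
\newcommand{\jx}{\mathcal{J}}
\newcommand{\nx}{\mathcal{N}}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\Up}{\Upsilon}
\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
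\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}
\title{Subgaussian Poincar\'e inequalities tensorize}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the $L_p$ Poincar\'e inequalities with constant $C\sqrt p$, which define subgaussian behavior in the work of Junge and Zeng, pass from probability measures on Euclidean spaces to their products, with no dependence on the number of factors. No log-Sobolev inequality or curvature bound is assumed. More generally, we bound the $L_p$ Poincar\'e constant of an arbitrary product by a sup-convolution of the constants of its factors. The proof converts Poincar\'e inequalities into random paths whose speed and density are controlled at the same time. A related construction shows that every ergodic subgaussian semigroup on a noncommutative probability space satisfies Talagrand's quadratic transportation inequality for the distance defined by its gradient form. We also exhibit a subgaussian 1-cocycle with no modified log-Sobolev inequality.
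\end{abstract}
\maketitle

\section{Introduction}
A real random variable has Gaussian tails exactly when its $L_p$ norms grow no faster than $\sqrt p$. The nonlinear form of this condition is a family of Poincar\'e inequalities. Let $\cx$ be the space of bounded real $C^1$ functions on $\rz^d$ with bounded gradient. For a Borel probability measure $\mu$ on $\rz^d$ and $2\le p<\infty$, let $P_p(\mu)\in[0,\infty]$ be the best constant in
\[
\|f-\ez_\mu f\|_p\le P_p(\mu)\,\|\nabla f\|_p,\qquad f\in\cx,
\]
where the gradient is measured in the Euclidean norm. We study the condition
\begin{equation}\label{sg}
P_p(\mu)\le L\sqrt p\qquad\text{for all }2\le p<\infty .
\end{equation}
It holds for Gaussian measures by a theorem of Pisier \cite{Pi}. Unlike a concentration inequality, it applies to functions which are not Lipschitz, and it can be iterated. For instance, it is the only hypothesis in the estimates of Adamczak and Wolff \cite{AW} for polynomials and for functions with bounded higher derivatives. Throughout, $C$ and $c$ are positive absolute constants whose values may change.

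Junge and Zeng \cite{JZ2} extended \eqref{sg} to semigroups. Let $\nx$ be a von Neumann algebra with a normal faithful tracial state $\tau$. Let $T_t=e^{-tA}$ be a \emph{standard} semigroup on $\nx$, that is, a weak$*$ continuous semigroup of normal, unital, completely positive, $\tau$-symmetric maps. We fix a $T_t$-invariant unital $*$-algebra $\ax\subset\nx\cap\Dom(A)$ with $A(\ax)\subset\nx$, and write
\[
\Ga(x)=\tfrac12[A(x^*)x+x^*A(x)-A(x^*x)],\qquad x\in\ax,
\]
for the gradient form. Let $E_{\Fix}$ be the conditional expectation onto the fixed points of $T_t$. The semigroup is \emph{ergodic} if $E_{\Fix}=\tau$.

\begin{defn}[\cite{JZ2}]\label{def}
The semigroup is \emph{subgaussian} with constant $L$ if
\[
\|x-E_{\Fix}x\|_p\le L\sqrt p\,\|\Ga(x)^{1/2}\|_p
\]
for all self-adjoint $x\in\ax$ and $2\le p<\infty$. We call a measure $\mu$ on $\rz^d$ subgaussian with constant $L$ if it satisfies \eqref{sg}.
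\end{defn}

The definition in \cite{JZ2} allows arbitrary $x\in\ax$, which changes $L$ by at most a factor $2$. Note that for measures the term means much more here than a tail bound on linear functionals.

The known general theorems derive subgaussian behavior from a stronger hypothesis. Aida and Stroock \cite{AS} used the log-Sobolev inequality. Junge and Zeng \cite{JZ2} used the $\Ga_2$-criterion for 1-cocycles. The modified log-Sobolev inequality is sufficient by work of Adamczak, Polaczyk and Strzelecki \cite{APS} in the commutative case and of Gao, Junge, Xu and Zhang \cite{GJXZ} in general.

Our aim is to understand the property itself. The spectral gap, the log-Sobolev inequality and Talagrand's inequality are useful in high dimension because they pass to products. As far as we know, it was not known whether \eqref{sg} does, or how $P_p$ of a product depends on the factors. Our main result answers this for measures on Euclidean spaces.

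\begin{theorem}\label{main}
Let $\mu_i$ be a probability measure on $\rz^{d_i}$, $1\le i\le n$, and let $2\le p<\infty$. Then
\begin{equation}\label{supconv}
P_p(\mu_1\otimes\cdots\otimes\mu_n)^2\le C\,\sup\sum_{i\in I}P_{q_i}(\mu_i)^2,
\end{equation}
where the supremum is over all $I\subset\{1,\dots,n\}$ and all real $q_i\ge2$ with $\sum_{i\in I}q_i\le p$.
\end{theorem}

For $p=2$ only one factor can be selected, as in the tensorization of the spectral gap. For $p\to\infty$ all the factors can be selected, as in the Pythagorean formula for the diameter of a product. Inserting \eqref{sg} in \eqref{supconv} gives the following.

\begin{cor}\label{tens}
If each $\mu_i$ is subgaussian with constant $L$, then $\mu_1\otimes\cdots\otimes\mu_n$ is subgaussian with constant $CL$.
\end{cor}

In particular, the estimates of \cite[Theorem 1.2]{AW} hold with dimension free constants for vectors made of independent subgaussian blocks.

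When the constants of the factors grow faster than $\sqrt p$, the product satisfies a finer, anisotropic inequality. Write $\nabla_if$ for the gradient in the $i$-th block, and $|\nabla f|_s$ for the $\ell_s$ norm of $(|\nabla_if|)_{i\le n}$.

\begin{theorem}\label{two}
Let $1\le r\le2\le p<\infty$ and $1/r+1/r'=1$. Suppose that $P_q(\mu_i)\le Lq^{1/r}$ for all $i$ and all $2\le q\le p$. Then, for $\mu=\mu_1\otimes\cdots\otimes\mu_n$ and $f\in\cx$,
\begin{equation}\label{twolevel}
\|f-\ez_\mu f\|_p\le CL\Big(\sqrt p\,\big\||\nabla f|_2\big\|_p+p^{1/r}\big\||\nabla f|_{r'}\big\|_p\Big).
\end{equation}
\end{theorem}

Inequalities of this form were deduced from modified log-Sobolev inequalities in \cite[Section 3]{AW} and \cite{ABW}. Our hypothesis is necessary for \eqref{twolevel} to hold for all $p$, as functions of a single block show. For $r=1$ it amounts to a spectral gap. For linear functions of independent variables with density proportional to $e^{-|x|^r}$, the two sides of \eqref{twolevel} are comparable \cite{GK}.

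Our second topic is transportation. A \emph{density} is a positive $\rho\in L_1(\nx)$ with $\tau(\rho)=1$, and $\Ent(\rho)=\tau(\rho\ln\rho)$. In \cite[Corollary 1.4]{JZ2} subgaussian behavior is used to bound a Wasserstein distance of order one by $C\sqrt{\Ent(\rho)}$. We obtain the same bound for the larger distance $W_2$ of order two associated with $\Ga$; see Section \ref{dist}.

\begin{theorem}\label{tal}
Let $T_t$ be an ergodic standard semigroup which is subgaussian with constant $L$. Then every density $\rho$ satisfies
\[
W_2(\rho,1)\le8\pi L\sqrt{\Ent(\rho)}.
\]
Likewise, a subgaussian measure on $\rz^d$ satisfies Talagrand's inequality for the usual quadratic Wasserstein distance, with the same constant.
\end{theorem}

\begin{cor}\label{gam}
Let $T_t$ be an ergodic standard semigroup which satisfies the $\Ga_2$-criterion in the integrated form
\begin{equation}\label{be}
\Ga(T_tx)\le e^{-2\al t}\,T_t\Ga(x),\qquad x\in\ax,\ t\ge0,
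\end{equation}
with $\al>0$. Then $W_2(\rho,1)\le36\sqrt{\Ent(\rho)/\al}$ for every density $\rho$.
\end{cor}

Let us relate these results to earlier work. For measures on $\rz^d$ the theorem of Otto and Villani \cite{OV} now splits into two steps:
\begin{equation}\label{chain}
\text{log-Sobolev}\ \Rightarrow\ \text{subgaussian}\ \Rightarrow\ \text{Talagrand}.
\end{equation}
Cattiaux and Guillin \cite{CG} showed that the two ends are not equivalent. We show in Section 5 that neither step can be reversed, which complements the comparison in \cite[Remark 5.3]{JZ2}. Thus Corollary \ref{tens} does not follow from the tensorization of either end. By Gozlan's theorem \cite{Go}, Talagrand's inequality is equivalent to the part of Corollary \ref{tens} which concerns Lipschitz functions on $\mu^{\otimes n}$.

For measures which also satisfy Cheeger's inequality, the second step in \eqref{chain} can be read off from Lata{\l}a and Wojtaszczyk \cite[Section 2.2]{LW}. Noncommutative versions of the Otto--Villani theorem \cite{CM,Wi} start from the modified log-Sobolev inequality and bound a distance larger than ours. Example \ref{code} gives a subgaussian 1-cocycle to which they do not apply. It also shows that the theorem of \cite{GJXZ} has no converse. The closest predecessor of Theorem \ref{main} is the tensorization of the $L_1$ Poincar\'e inequality by Bobkov and Houdr\'e \cite{BH}. Like the spectral gap, it yields constants of order $p$.

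The proof of Theorem \ref{main} follows the coupling method of Marton \cite{Mar} and Talagrand \cite{Ta}, in which a measure on a product is transported one conditional law at a time. A coupling of the endpoints is not enough here. A gradient which is only in $L_p$ may be huge on a small set, so we need paths which do not crowd into small sets. By duality, a Poincar\'e inequality provides a vector field with prescribed divergence. Such a field may live where there is no mass to carry it. We therefore add a carrier density, then a carrier for the carrier, and so on, and the resulting series carries itself (Lemma \ref{carrier}). This gives paths whose R\'enyi entropy of order about $1+4/p$ stays under control, and that control survives the coupling.

The argument needs paths in a state space. We do not prove tensorization for jump or noncommutative semigroups, and we do not know whether it holds there.

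Section 2 collects the tools. Theorems \ref{main} and \ref{two} are proved in Section 3, and Theorem \ref{tal} and Corollary \ref{gam} in Section 4. Section 5 contains the examples.

\section{Preliminaries}
\subsection{Poincar\'e constants and fluxes}
We use two standard facts:
\begin{equation}\label{gap}
P_2(\mu_1\otimes\cdots\otimes\mu_n)=\max_iP_2(\mu_i),\qquad P_q(\mu)\le2qP_2(\mu).
\end{equation}
The second follows by applying the $L_2$ inequality to $(f-m)_\pm^{q/2}$, where $m$ is a median of $f$; see \cite[Proposition 2.5]{Mi}.

We say that $V\in L_1(\mu;\rz^d)$ is a \emph{flux} for $u\in L_1(\mu)$ if
\[
\int u\,(f-\ez_\mu f)\dd\mu=\int\langle V,\nabla f\rangle\dd\mu,\qquad f\in\cx.
\]
This relation is linear in $(u,V)$ and is preserved under $L_1$ limits. We write $q'=q/(q-1)$.

\begin{lemma}\label{flux}
If $P_q(\mu)<\infty$, then every $u\in L_{q'}(\mu)$ has a flux $V$ with $\|V\|_{q'}\le P_q(\mu)\|u\|_{q'}$.
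\end{lemma}
\begin{proof}
The map $\nabla f\mapsto\int u(f-\ez_\mu f)\dd\mu$ is a well defined functional of norm at most $P_q(\mu)\|u\|_{q'}$ on a subspace of $L_q(\mu;\rz^d)$. Apply the Hahn--Banach theorem.
\end{proof}

\subsection{Costs and entropies}\label{costs}
A \emph{cost} is a convex increasing bijection $\Phi$ of $[0,\infty)$ such that $\Phi(\la s)\le\la^2\Phi(s)$ for $\la\ge1$ and $s\ge0$. For $s>0$ and $V\in\rz^d$ put
\[
\jx(s,V)=s\,\Phi(|V|/s).
\]
We set $\jx(0,0)=0$, and $\jx(0,V)=\infty$ for $V\ne0$. The function $\jx$ is nonincreasing in $s$ and positively homogeneous. By Jensen's inequality it is subadditive, also for absolutely convergent series. Moreover,
\begin{equation}\label{scale}
\jx(bs,aV)\le\max\{b,a^2/b\}\,\jx(s,V),\qquad b>0,\ a\in\rz.
\end{equation}

For $0<\theta<1$ we use the Young function
\[
\Up(s)=s\,\frac{(1+s)^\theta-1}{\theta},\qquad s\ge0.
\]
It is convex and increasing, and $\Up(0)=0$. Since $(y^\theta-1)/\theta$ increases with $\theta$ for $y\ge1$,
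\begin{equation}\label{ups}
s\ln(1+s)\le\Up(s)\le(q-1)s^{q'}\qquad\text{for }2\le q\le1+1/\theta.
\end{equation}
For $u\in L_{1+\theta}(\mu)$ let
\[
N(u)=\int\Up(|u|)\dd\mu,\qquad M(u)=\|u\|_1+\theta N(u).
\]

\begin{lemma}\label{ent}
Let $g$ be a probability density with respect to $\mu$. Then
\[
\int g^{1+\theta}\dd\mu\le1+2\theta N(g-1).
\]
If $g\le e^{1/\theta}$, then $N(g-1)\le6\Ent(g)$ and $M(g-1)\le8$.
\end{lemma}
\begin{proof}
Put $u=g-1$. Since $(1+u)^\theta\le1+\theta u$, the quantity
\[
(1+u)^{1+\theta}-1-(1+\theta)u
\]
is at most $\theta\Up(u)$ for $u\ge0$, and at most $\theta u^2\le2\theta\Up(|u|)$ for $-1\le u\le0$. Integrating gives the first claim.

If $g\le e^{1/\theta}$, then $(1+|u|)^\theta\le e$, and so
\[
\Up(|u|)\le e|u|\ln(1+|u|)\le2e\,(g\ln g-g+1).
\]
This gives the second claim. The third follows because $\|u\|_1\le2$ and $\Ent(g)\le1/\theta$.
\end{proof}

\subsection{Random paths}\label{super}
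We need Ambrosio's superposition principle \cite[Theorem 8.2.1]{AGS}. Let $(\nu_t)_{0\le t\le T}$ be a weakly continuous family of probability measures on $\rz^d$. Let $v_t(x)$ be a Borel vector field with $\int_0^T\!\int|v_t|^2\dd\nu_t\dd t<\infty$, such that $\partial_t\nu_t+\operatorname{div}(v_t\nu_t)=0$ in the sense of distributions. Then there is a random absolutely continuous path $\ga$ such that $\ga_t$ has law $\nu_t$ for every $t$, and almost surely $\dot\ga_t=v_t(\ga_t)$ for almost every $t$.

We also need the following classical estimate, which goes back to Khas'minskii and Garsia.

\begin{lemma}\label{garsia}
Let $(\fx_i)_{i=0}^n$ be a filtration, and let $a_i\ge0$ be $\fx_{i-1}$-measurable. Suppose that $\ez[\sum_{j\ge i}a_j\mid\fx_{i-1}]\le1/2$ for every $i$. Then $S=\sum_ia_i$ satisfies $\ez e^S\le1+2\,\ez S$.
\end{lemma}
\begin{proof}
We have $S^m\le m!\sum_{i_1\le\dots\le i_m}a_{i_1}\cdots a_{i_m}$. Sum over $i_m$ conditionally on $\fx_{i_{m-1}-1}$, and repeat. This gives $\ez S^m\le m!\,2^{1-m}\,\ez S$ for $m\ge1$.
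\end{proof}

\subsection{The quadratic transportation distance}\label{dist}
Let $T_t$ be a standard semigroup. A $C^1$ curve $(\rho(t))_{0\le t\le T}$ of densities in $L_1(\nx)$ has \emph{speed at most $s$} if
\[
|\tau(\dot\rho(t)x)|\le s\,\tau(\rho(t)\Ga(x))^{1/2}
\]
for all $t$ and all self-adjoint $x\in\ax$. We define $W_2(\rho,\si)$ as the infimum of $sT$ over such curves from $\rho$ to $\si$. This is the dynamic formula of Benamou and Brenier \cite{BB}. Among the noncommutative distances of \cite{CM,Wi}, it corresponds to the arithmetic mean in place of the logarithmic mean. Clearly $|\tau((\rho-\si)x)|\le W_2(\rho,\si)$ whenever $\Ga(x)\le1$. So $W_2$ dominates the distance $Q_1$ of \cite{JZ2}, computed on $\ax$.

\section{$L_p$ Poincar\'e inequalities for product measures}
We prove one statement which contains Theorems \ref{main} and \ref{two}. Fix $2\le p<\infty$. Let $\bt\ge0$, and let $\mu$ satisfy $P_2(\mu)<\infty$. A cost $\Phi$ is \emph{$\bt$-admissible} for $\mu$ if
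\begin{equation}\label{adm}
\Phi(sP_2(\mu))\le(2+\bt)s^2\quad(s\ge0),\qquad\Phi(P_q(\mu))\le q+\bt\quad(2\le q\le p).
\end{equation}

\begin{theorem}\label{gen}
Let $\Phi_i$ be $\bt_i$-admissible for $\mu_i$, $1\le i\le n$, and assume $\sum_i\bt_i\le p$. For $a=(a_i)\in\prod_i\rz^{d_i}$ put
\[
\tn a=\sup\Big\{\sum_i|a_i|s_i:\ s_i\ge0,\ \sum_i\Phi_i(s_i)\le p\Big\}.
\]
Then, for $\mu=\mu_1\otimes\cdots\otimes\mu_n$ and $f\in\cx$,
\[
\|f-\ez_\mu f\|_p\le C\,\big\|\,\tn{\nabla f}\,\big\|_p.
\]
\end{theorem}

We begin with some reductions. Factors which are point masses may be dropped. After dilating each remaining factor and its cost, we may assume that $P_2(\mu_i)=1$. Then $\Phi_i(s)\le2ps^2$, and so $\tn a\ge|a|/\sqrt2$. For $p\le1600$ the theorem therefore follows from \eqref{gap}.

From now on $p>1600$, and we put
\[
\eta=\frac1{200},\qquad q_0=1+\Big\lfloor\frac{p-2}4\Big\rfloor,\qquad\theta=\frac1{q_0-1}.
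\]
Thus $4\le q_0\le p$, and
\begin{equation}\label{theta}
\frac4{p-2}\le\theta\le\frac8p\le\eta .
\end{equation}
The functionals $N$ and $M$ are taken with this $\theta$.

The next three results concern a single factor. In them, $\mu$ is a probability measure on $\rz^d$ with $P_2(\mu)=1$, and $\Phi$ is a $\bt$-admissible cost for $\mu$ with $\bt\le p$. We write $P_q$ for $P_q(\mu)$.

\begin{lemma}\label{static}
There is an absolute constant $C_0\ge1$ with the following property. For every $u\in L_{1+\theta}(\mu)$ there are a flux $V$ for $u$ and a function $0\le\si\in L_{1+\theta}(\mu)$ such that
\begin{gather*}
N(\si)\le C_0N(u),\qquad M(\si)\le C_0M(u),\\
\int\jx(1+\si,V)\dd\mu\le C_0\big(N(u)+\bt M(u)\big).
\end{gather*}
\end{lemma}
\begin{proof}
We apply the $L_q$ inequality to the part of $u$ of size $e^q$. Let
\[
u_0=u1_{\{|u|\le e^4\}},\qquad u_q=u1_{\{e^q<|u|\le e^{q+1}\}},\qquad u_{q_0}=u1_{\{|u|>e^{q_0}\}},
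\]
where the middle formula is for integers $4\le q<q_0$. Sums over $q$ run from $4$ to $q_0$. Put $m_q=\int|u_q|^{q'}\dd\mu$.

If $q<q_0$, then $|u|^{q'-1}\le e^{5/3}$ and $\Up(|u|)\ge q|u|$ on the support of $u_q$. On the support of $u_{q_0}$ we have $|u|^\theta\ge e$, and hence $|u|^{q_0'}=|u|^{1+\theta}\le2\theta\Up(|u|)$. Since $q_0\theta\le2$, we obtain
\begin{equation}\label{layers}
\|u_0\|_2^2+\sum_qq\,m_q\le CN(u),\qquad\|u_0\|_2^2+\sum_qm_q\le CM(u).
\end{equation}

Lemma \ref{flux} gives a flux $V_0$ for $u_0$ with $\|V_0\|_2\le\|u_0\|_2$. It also gives a flux $V_q$ for $u_q$ such that $s_q=|V_q|/P_q$ satisfies $\int s_q^{q'}\dd\mu\le m_q$. Let $D_q=\{s_q>e^{-q}\}$, and define
\[
\si_q=s_q1_{D_q},\quad\si=\sum_q\si_q,\quad W=\sum_qV_q1_{D_q},\quad U=V_0+\sum_qV_q1_{D_q^c}.
\]
Then $V=U+W$ is a flux for $u$.

We first estimate $\si$. Note that $q(q'-1)=q'\le4/3$. On $D_q$ we have $s_q\le e^{4/3}s_q^{q'}$, so $\int\si_q\dd\mu\le e^{4/3}m_q$. By convexity and \eqref{ups},
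\[
\Up(\si)\le\sum_q2^{-q}\Up(2^q\si_q)\le3\sum_qq\,\si_q^{q'}.
\]
Together with \eqref{layers}, these bounds give $N(\si)\le CN(u)$ and $M(\si)\le CM(u)$.

Next, by subadditivity and \eqref{adm},
\[
\int\jx(\si,W)\dd\mu\le\sum_q\Phi(P_q)\int\si_q\dd\mu\le C\sum_q(q+\bt)m_q.
\]
Finally, $P_q\le2q$ by \eqref{gap}, and $2-q'\ge2/3$. Hence
\[
\|V_q1_{D_q^c}\|_2^2\le4q^2e^{-2q/3}m_q.
\]
The triangle and Cauchy--Schwarz inequalities now give
\[
\int\jx(1,U)\dd\mu\le(2+\bt)\|U\|_2^2\le C(2+\bt)\Big(\|u_0\|_2^2+\sum_qm_q\Big).
\]
Since $\jx(1+\si,V)\le\jx(1,U)+\jx(\si,W)$, the last assertion follows from \eqref{layers}.
\end{proof}

The function $\si$ is the extra mass needed to carry the flux. It has to be brought into position as well, and this is done by iteration. For a probability density $g$ we write
\[
\Theta(g)=\Ent(g)+\bt\|g-1\|_1.
\]

\begin{lemma}[Carrier]\label{carrier}
Let $g\le e^{1/\theta}$ be a probability density. There are a probability density $h$, a flux $V$ for $g-1$ and a flux $V'$ for $h-1$ such that
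\[
N(h-1)\le N(g-1),\qquad\int\big[\jx(h,V)+\jx(h,V')\big]\dd\mu\le C\,\Theta(g).
\]
\end{lemma}
\begin{proof}
Put $\si_0=g-1$. Apply Lemma \ref{static} to $\si_k$, successively for $k\ge0$, and call the resulting flux and function $V_k$ and $\si_{k+1}$. By Lemma \ref{ent}, and because $\bt\theta\le8$,
\begin{gather*}
N(\si_k)\le C_0^kN(g-1),\qquad M(\si_k)\le8C_0^k,\\
\int\jx(1+\si_{k+1},V_k)\dd\mu\le C\,C_0^k\,\Theta(g).
\end{gather*}
Let $\de=1/(32C_0)$, and define
\[
\Sigma=\sum_{k\ge1}\de^k\si_k,\qquad h=1+\Sigma-\ez_\mu\Sigma,\qquad V=V_0,\qquad V'=\sum_{k\ge1}\de^kV_k.
\]
The last series converges absolutely in $L_1$, because $|V_k|\le s+\jx(s,V_k)/\Phi(1)$ for every $s>0$. So $V'$ is a flux for $\Sigma$, and hence for $h-1$.

We have $\ez_\mu\Sigma\le8/31$ and $\sum_{k\ge1}\de^k\le1/31$. Therefore $h$ is a probability density, and
\[
h\ge\sum_{k\ge1}\de^k(1+\si_k).
\]
By subadditivity and \eqref{scale},
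\[
\jx(h,V)\le\de^{-1}\jx(1+\si_1,V_0),\qquad\jx(h,V')\le\sum_{k\ge1}\de^{k-1}\jx(1+\si_{k+1},V_k).
\]
Integrating proves the second estimate. For the first, note that $\Up(|h-1|)\le\Up(\Sigma)+\Up(\ez_\mu\Sigma)$. By convexity,
\[
N(h-1)\le2N(\Sigma)\le2\sum_{k\ge1}\de^kN(\si_k)\le N(g-1).\qedhere
\]
\end{proof}

\begin{prop}\label{path}
Assume in addition that $\inf_{s>0}\Phi(s)/s^2>0$. Let $g\le e^{1/\theta}$ be a probability density. There is a random absolutely continuous path $(\ga_t)_{0\le t\le\pi/2}$, with $\dot\ga_t=v_t(\ga_t)$ almost everywhere for a Borel field $v$, with the following properties. The law of $\ga_t$ is $\rho_t\mu$, where $\rho_0=g$ and $\rho_{\pi/2}=1$. For $0<t<\pi/2$ we have $\rho_t>0$ and
\begin{equation}\label{pathest}
\ez\,\rho_t(\ga_t)^\theta\le1+12\,\theta\Ent(g),\qquad\ez\,\Phi(|v_t(\ga_t)|)\le C\,\Theta(g).
\end{equation}
\end{prop}
\begin{proof}
Take $h,V,V'$ from Lemma \ref{carrier}. Let $a=\cos^2t$ and $b=\sin^2t\cos^2t$, so that $1-a-b=\sin^4t$. Put
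\[
\rho_t=1+a(g-1)+b(h-1),\qquad v_t=\frac{\dot aV+\dot bV'}{\rho_t}.
\]
By the definition of a flux, $\rho_t\mu$ and $v_t$ solve the continuity equation.

By convexity $N(\rho_t-1)\le N(g-1)$. Lemma \ref{ent} then gives $\int\rho_t^{1+\theta}\dd\mu\le1+12\,\theta\Ent(g)$.

Next, $\rho_t\ge bh$ and $|\dot a|,|\dot b|\le2\sqrt b$. So by \eqref{scale},
\[
\rho_t\Phi(|v_t|)\le\jx(bh/2,\dot aV)+\jx(bh/2,\dot bV')\le8\jx(h,V)+8\jx(h,V').
\]
Hence $\int\Phi(|v_t|)\rho_t\dd\mu\le C\,\Theta(g)$. By the extra assumption on $\Phi$, the field $v$ is square integrable. The superposition principle of Section \ref{super} provides $\ga$.
\end{proof}

We now return to the product $\mu$ of Theorem \ref{gen} and couple these paths. The result is a lower bound for the energy needed to separate two level sets.

\begin{lemma}\label{cap}
Let $f\in\cx$ satisfy $0\le f\le1$, and put $B=\{f>0\}$ and $B_1=\{f=1\}$. Suppose that $0<\mu(B)\le1/2$ and $\mu(B_1)\ge e^{-\eta p/4}\mu(B)$. Then
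\[
\mu(B)^{1/p}\le C\,\big\|\,\tn{\nabla f}\,\big\|_p.
\]
\end{lemma}
\begin{proof}
\emph{Step 1: the costs.} Let $s_i^*=\Phi_i^{-1}(p)$, and put
\[
\widetilde\Phi_i(s)=\tfrac13\big(\Phi_i(s)+p\,(s/s_i^*)^2\big).
\]
This is again a $\bt_i$-admissible cost for $\mu_i$. Indeed, $p/(s_i^*)^2\le2+\bt_i$ by \eqref{adm}. Also, if $s=P_q(\mu_i)$ with $2\le q\le p$, then $\Phi_i(s)\le2p$, so $s/2\le s_i^*$. Therefore
\[
p\,(s/s_i^*)^2\le4\Phi_i(s/2)\le2\Phi_i(s).
\]
So Proposition \ref{path} applies to $\mu_i$ and $\widetilde\Phi_i$.

Let $\zeta_i(s)=\Phi_i(s)/p$ for $s\le s_i^*$, and $\zeta_i(s)=s/s_i^*$ for $s>s_i^*$. Then $\max\{\zeta_i,\zeta_i^2\}\le3\widetilde\Phi_i/p$. We claim that for all $s_i\ge0$,
\begin{equation}\label{young}
\sum_i|a_i|s_i\le\tn a\Big(1+\sum_i\zeta_i(s_i)\Big).
\end{equation}
Let $J=\{i:s_i\le s_i^*\}$ and $z=\sum_{i\in J}\zeta_i(s_i)$. By convexity $\sum_{i\in J}\Phi_i(s_i/(1+z))\le p$, so the indices in $J$ contribute at most $\tn a(1+z)$. For the other indices use $|a_i|s_i^*\le\tn a$. This proves \eqref{young}.

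\emph{Step 2: the test density.} Let $\eps=\min\{1/2,\,e^{\eta p/2}\mu(B)\}$, and consider
\[
g=1-\eps+\eps\,1_{B_1}/\mu(B_1).
\]
We have $\mu(B_1)\le\eps\le e^{3\eta p/4}\mu(B_1)$ and $\eta p\ge8$. Also $\Ent(g)\le\int_{B_1}g\ln g\dd\mu$. It follows that
\begin{equation}\label{gprop}
\tfrac12\le g\le\tfrac12e^{\eta p},\qquad\|g-1\|_1\le2\eps,\qquad\Ent(g)\le2\eta p\,\eps .
\end{equation}
Moreover $\int f(g-1)\dd\mu=\eps(1-\ez_\mu f)\ge\eps/2$.

To avoid questions of measurable selection, replace $g$ by its conditional expectation with respect to a product of finite Borel partitions of the factors. This preserves \eqref{gprop}. By martingale convergence, the partitions can be chosen so that
\begin{equation}\label{lower}
\int f(g-1)\dd\mu\ge\eps/4.
\end{equation}

\emph{Step 3: the coupling.} Let $G_i(x_1,\dots,x_i)$ be the integral of $g$ over the last $n-i$ variables, so that $G_0=1$ and $G_n=g$. We construct random paths $\ga^1,\dots,\ga^n$ in turn, and let $\fx_i$ be the $\si$-algebra generated by the first $i$ of them. Given $\fx_{i-1}$, consider the conditional density
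\[
g_i(y)=\frac{G_i(\ga^1_0,\dots,\ga^{i-1}_0,y)}{G_{i-1}(\ga^1_0,\dots,\ga^{i-1}_0)},\qquad y\in\rz^{d_i}.
\]
It ranges over a finite set of densities, and $g_i\le e^{\eta p}\le e^{1/\theta}$. Conditionally on $\fx_{i-1}$, let $\ga^i$ be the path given by Proposition \ref{path} for $\mu_i$, $\widetilde\Phi_i$ and $g_i$. Denote its densities by $\rho^i_t$ and its velocity field by $v^i_t$. The path $\ga=(\ga^1,\dots,\ga^n)$ starts with law $g\mu$ and ends with law $\mu$.

Put $e_i=\Ent_{\mu_i}(g_i)$ and $\Theta_i=e_i+\bt_i\|g_i-1\|_{L_1(\mu_i)}$. Both are $\fx_{i-1}$-measurable. Since $e_j=\ez[\ln(G_j/G_{j-1})(\ga_0)\mid\fx_{j-1}]$, the sums telescope, and \eqref{gprop} gives
\begin{equation}\label{chainrule}
\ez\Big[\sum_{j\ge i}e_j\Bigm|\fx_{i-1}\Big]\le\eta p,\qquad\ez\sum_je_j=\Ent(g)\le2\eta p\,\eps .
\end{equation}
We also have $\|g_i-1\|_1\le2$ and $\ez\|g_i-1\|_1=\|G_i-G_{i-1}\|_{L_1(\mu)}\le4\eps$. As $\sum_i\bt_i\le p$, we get
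\begin{equation}\label{thetas}
\ez\Big[\sum_{j\ge i}\Theta_j\Bigm|\fx_{i-1}\Big]\le3p,\qquad\ez\sum_j\Theta_j\le5p\,\eps .
\end{equation}
In Steps 4 and 5 we fix $0<t<\pi/2$.

\emph{Step 4: the speed.} Let $z_i=\zeta_i(|v^i_t(\ga^i_t)|)$ and $Z_t=\sum_iz_i$. By \eqref{pathest}, both $\ez[z_i\mid\fx_{i-1}]$ and $\ez[z_i^2\mid\fx_{i-1}]$ are at most $C\Theta_i/p$. Hence \eqref{thetas} gives
\begin{equation}\label{speed}
\ez Z_t^2=\sum_i\ez z_i^2+2\sum_i\ez\Big(z_i\,\ez\Big[\sum_{j>i}z_j\Bigm|\fx_i\Big]\Big)\le C\eps .
\end{equation}

\emph{Step 5: the density.} Let $\La=\prod_i\rho^i_t(\ga^i_t)$. Integrating out $\ga^n,\ga^{n-1},\dots,\ga^1$ in this order, we find
\begin{equation}\label{change}
\ez\big[\varphi(\ga_t)/\La\big]=\int\varphi\dd\mu\qquad\text{for every Borel }\varphi\ge0.
\end{equation}
Let $S=12\theta\sum_ie_i$. In the same way, \eqref{pathest} gives $\ez[\La^\theta e^{-S}]\le1$. Since $12\theta\eta p\le96\eta<1/2$, Lemma \ref{garsia} applies to $S$ by \eqref{chainrule}. By the Cauchy--Schwarz inequality,
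\begin{equation}\label{renyi}
\ez\La^{\theta/2}\le(\ez e^S)^{1/2}\le1+\ez S\le1+\eps .
\end{equation}

We claim that
\begin{equation}\label{local}
\ez\big[\max\{1,\La\}^{\theta/2}\,1_B(\ga_t)\big]\le C\eps .
\end{equation}
Consider first the event $\{\La\le e^{\eta p/2}\}$. On it $\max\{1,\La\}^{\theta/2}\le2$. By \eqref{change}, its intersection with $\{\ga_t\in B\}$ has probability at most $\min\{1,e^{\eta p/2}\mu(B)\}\le2\eps$.

For the complementary event we use
\[
\chi=\La^{\theta/2}-1+\tfrac\theta2(\La^{-1}-1).
\]
The inequality $e^y\ge1+y$ shows that $\chi\ge0$. By \eqref{change} with $\varphi=1$ and by \eqref{renyi}, we have $\ez\chi\le\eps$. If $\La>e^{\eta p/2}$, then \eqref{theta} gives $\La^{\theta/2}\ge e^\eta$ and $1+\theta/2\le e^{\eta/2}$. Hence $\chi\ge(1-e^{-\eta/2})\La^{\theta/2}$ on this event. This proves \eqref{local}.

\emph{Step 6: conclusion.} Let $H=\tn{\nabla f}$. Outside $B$ the function $f$ attains its minimum, so $H=0$ there. By H\"older's inequality, \eqref{change} and \eqref{local}, and because $2/(p-2)\le\theta/2$,
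\begin{align*}
\ez H(\ga_t)^2&\le\big(\ez[H(\ga_t)^p/\La]\big)^{2/p}\big(\ez[\La^{2/(p-2)}1_B(\ga_t)]\big)^{1-2/p}\\
&\le C\,\|H\|_p^2\,\eps^{1-2/p}.
\end{align*}
By \eqref{local} we have $\pz(\ga_t\in B)\le C\eps$. With \eqref{speed} this gives $\ez[(1+Z_t)^21_B(\ga_t)]\le C\eps$. Now \eqref{lower}, \eqref{young} and the Cauchy--Schwarz inequality yield
\[
\frac\eps4\le\ez[f(\ga_0)-f(\ga_{\pi/2})]\le\int_0^{\pi/2}\ez\big[H(\ga_t)(1+Z_t)\big]\dd t\le C\,\|H\|_p\,\eps^{1-1/p}.
\]
Since $\mu(B)\le\eps$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gen}]
We sum Lemma \ref{cap} over level sets, following Maz'ya's truncation method \cite{Maz}. Let $f\in\cx$ and $H=\tn{\nabla f}$. For $k\ge0$ put
\[
b_k=\tfrac12e^{-k\eta p/4},\qquad t_k=\inf\{t:\mu(f>t)\le b_k\}.
\]
Then $\mu(f>t_k)\le b_k\le\mu(f\ge t_k)$.

Suppose that $t_{k+1}>t_k$. Choose a smooth function $\phi$ with $\phi=0$ on $(-\infty,t_k]$, $\phi=1$ on $[t_{k+1},\infty)$ and $0\le\phi'\le2/(t_{k+1}-t_k)$. Lemma \ref{cap} applies to $\phi\circ f$ and gives
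\[
b_{k+1}(t_{k+1}-t_k)^p\le C^p\int_{\{t_k<f<t_{k+1}\}}H^p\dd\mu .
\]
This is also true if $t_{k+1}=t_k$. Hence the sequence $w_k=b_k^{1/p}(t_{k+1}-t_k)$ satisfies $\|w\|_{\ell_p}\le C\|H\|_p$. Since $f\le\sup_kt_k$ almost everywhere,
\[
\|(f-t_0)_+\|_p^p\le\sum_{k\ge0}b_k(t_{k+1}-t_0)^p=\sum_{k\ge0}\Big(\sum_{j=0}^ke^{-\eta(k-j)/4}w_j\Big)^p.
\]
Young's convolution inequality gives $\|(f-t_0)_+\|_p\le C\|H\|_p$.

The first quantile $t_0$ of $-f$ is at most minus that of $f$, because $\mu(f<t_0)\le1/2$. So the same argument applied to $-f$ bounds $\|(t_0-f)_+\|_p$. Finally, $\|f-\ez_\mu f\|_p\le2\|f-t_0\|_p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $D$ be the supremum in \eqref{supconv}. We may assume $0<D<\infty$. Put $\la=2D/p$, and take
\[
\Phi_i(s)=s^2/\la,\qquad\bt_i=\sup_{2\le q\le p}\big(P_q(\mu_i)^2/\la-q\big)_+ .
\]
Then $\Phi_i$ is $\bt_i$-admissible, and $\tn a=\sqrt{2D}\,|a|$. It remains to check that $\sum_i\bt_i\le p$.

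Let $I=\{i:\bt_i>0\}$. For $i\in I$ take any $q_i\in[2,p]$ with $P_{q_i}(\mu_i)^2>\la q_i$. Suppose that $\sum_Iq_i>p$. Then some $J\subset I$ satisfies $p/2\le\sum_Jq_i\le p$, and
\[
\sum_{i\in J}P_{q_i}(\mu_i)^2>\la p/2=D,
\]
which is impossible. So $\sum_Iq_i\le p$, and therefore $\sum_IP_{q_i}(\mu_i)^2/\la\le p/2$. Taking the supremum over the $q_i$ gives $\sum_i\bt_i\le p/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
Let $\omega(s)=s^2/2$ for $s\le1$, and $\omega(s)=1/2+(s^r-1)/r$ for $s\ge1$. This function is convex and satisfies $s\omega'(s)\le2\omega(s)$, so it is a cost. Moreover,
\[
\tfrac12\min\{s^2,s^r\}\le\omega(s)\le\min\{s^2/2,s^r\}.
\]
By the upper bound, $\Phi_i(s)=\omega(s/L)$ is $0$-admissible for $\mu_i$. For the norm, treat the indices with $s_i\le L$ and with $s_i>L$ separately. The lower bound and H\"older's inequality give
\[
\tn a\le L\big(\sqrt{2p}\,|a|_2+(2p)^{1/r}|a|_{r'}\big).
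\]
Now apply Theorem \ref{gen}.
\end{proof}

\section{Talagrand's inequality and $L_p$ Poincar\'e inequalities}
Random paths are not available on a noncommutative space, but the iteration of Lemma \ref{carrier} still makes sense. In the next two lemmas $T_t$ is ergodic and subgaussian with constant $L$. The first is an exponential inequality of the type which Bobkov and G\"otze \cite{BG} derived from the log-Sobolev inequality.

\begin{lemma}\label{expo}
For self-adjoint $x\in\ax$ we have $\tau(e^{x-\tau(x)})\le\tau(e^{8L^2\Ga(x)})$.
\end{lemma}
\begin{proof}
Assume $\tau(x)=0$. Let $X,X'$ be independent random variables whose law is the spectral distribution of $x$. By Jensen's inequality and symmetry,
\[
\tau(e^x)\le\ez e^{X-X'}\le1+\sum_{k\ge1}\frac{4^k\|x\|_{2k}^{2k}}{(2k)!}\le1+\sum_{k\ge1}\frac{(8kL^2)^k\,\tau(\Ga(x)^k)}{(2k)!}.
\]
It remains to use $(2k)!\ge k!\,k^k$.
\end{proof}

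\begin{lemma}\label{nccar}
Let $\rho$ be a density with finite entropy. There are a density $\si$ and a number $\kappa\ge0$ such that $\Ent(\si)+\kappa\le\Ent(\rho)$ and
\[
|\tau((\rho-1)x)|^2\le32L^2\kappa\,\tau(\si\Ga(x))
\]
for all self-adjoint $x\in\ax$.
\end{lemma}
\begin{proof}
Recall the variational formula
\[
\Ent(\si)=\sup_{y\in\nx_{sa}}\big[\tau(\si y)-\ln\tau(e^y)\big].
\]
The function $F(y)=\Ent(\rho)+\ln\tau(e^y)$ is convex, continuous and increasing on $\nx_{sa}$. Let $\mathcal K$ be the set of pairs $(y,s)\in\nx_{sa}\times\rz$ such that
\[
y\ge8L^2\Ga(x)\quad\text{and}\quad s\le\tau((\rho-1)x)
\]
for some self-adjoint $x\in\ax$. It contains $(0,0)$, and it is convex because $\Ga$ is a positive quadratic map. By the variational formula and Lemma \ref{expo}, it is disjoint from the open convex set $\{(y,s):s>F(y)\}$.

Separate the two sets by a hyperplane. It is not vertical, since $F$ is finite everywhere. So there are a bounded linear functional $\varphi$ on $\nx_{sa}$ and $\kappa\ge0$ such that
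\[
\varphi(y)+\kappa\le F(y),\qquad\tau((\rho-1)x)\le\kappa+8L^2\varphi(\Ga(x))
\]
for all $y\in\nx_{sa}$ and all self-adjoint $x\in\ax$.

Test the first inequality on large multiples of $\pm1$ and of negative elements. This shows that $\varphi$ is a state. For a projection $e$ and $\la>0$ it gives
\[
\la\varphi(e)\le\Ent(\rho)+\ln\big(1+\exp(\la)\tau(e)\big).
\]
Hence $\varphi(e)\to0$ as $\tau(e)\to0$, and $\varphi$ is normal. Its density $\si$ satisfies $\Ent(\si)\le\Ent(\rho)-\kappa$ by the variational formula. Finally, replace $x$ by $\la x$ in the second inequality and optimize over $\la\in\rz$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tal}]
We may assume $\Ent(\rho)<\infty$. Starting from $\rho_0=\rho$, Lemma \ref{nccar} produces densities $\rho_k$ and numbers $\kappa_k\ge0$ with $\sum_k\kappa_k\le\Ent(\rho)$ and
\begin{equation}\label{iter}
|\tau((\rho_k-1)x)|^2\le32L^2\kappa_k\,\tau(\rho_{k+1}\Ga(x)).
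\end{equation}
For $0\le t\le\pi/2$ let $a_0=\cos^2t$, and let $a_k=2^{-k}\sin^2t\cos^2t$ for $k\ge1$. Then $\sum_ka_k\le1$, and $\dot a_k^2\le8a_{k+1}$ for all $k\ge0$. So
\[
\rho(t)=1+\sum_{k\ge0}a_k(t)(\rho_k-1)
\]
is a $C^1$ curve of densities from $\rho$ to $1$, and $\rho(t)\ge\sum_ka_k\rho_k$. By \eqref{iter} and the Cauchy--Schwarz inequality,
\begin{align*}
|\tau(\dot\rho(t)x)|&\le16L\sum_k\kappa_k^{1/2}\,\tau(a_{k+1}\rho_{k+1}\Ga(x))^{1/2}\\
&\le16L\sqrt{\Ent(\rho)}\;\tau(\rho(t)\Ga(x))^{1/2}.
\end{align*}
This proves the first assertion.

For a subgaussian measure $\mu$, the same argument applies with $\nx=L_\infty(\mu)$, $x\in\cx$ and $\Ga(x)=|\nabla x|^2$. By \eqref{iter} and the Riesz representation theorem, $\rho_k-1$ has a flux $\rho_{k+1}w_k$ with $\int|w_k|^2\rho_{k+1}\dd\mu\le32L^2\kappa_k$. The field $v_t=\rho(t)^{-1}\sum_k\dot a_k\rho_{k+1}w_k$ solves the continuity equation for $\rho(t)\mu$, and
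\[
\int|v_t|^2\rho(t)\dd\mu\le256L^2\Ent(\rho).
\]
The path of Section \ref{super} therefore couples $\rho\mu$ and $\mu$, with $\ez|\ga_0-\ga_{\pi/2}|^2\le(8\pi L)^2\Ent(\rho)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{gam}]
By Theorem \ref{tal}, it suffices to show that \eqref{be} makes $T_t$ subgaussian with constant $\sqrt{2/\al}$. For 1-cocycles this is, up to the constant, the main theorem of \cite{JZ2}. In general it follows from the semigroup argument used by Schmuckenschl\"ager \cite{Sc} for Markov chains and by Huang and Tropp \cite{HT} for matrix valued functions. We recall it for completeness.

Let $y\in\ax$ be self-adjoint, and put $j(s)=s|s|^{p-2}$. For $h>0$ there is a symmetric positive measure $m_h$ on $\rz^2$ such that
\[
\tau\big(\phi(y)T_h\psi(y)\big)=\int\phi(s)\psi(s')\dd m_h
\]
for all continuous $\phi$ and $\psi$. Thus
\begin{align*}
\tau\big(j(y)(y-T_hy)\big)&=\frac12\int(j(s)-j(s'))(s-s')\dd m_h\\
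&\le(p-1)\int|s|^{p-2}(s-s')^2\dd m_h.
\end{align*}
Dividing by $h$ and letting $h\to0$, we get
\[
\tau(j(y)Ay)\le2(p-1)\,\tau(|y|^{p-2}\Ga(y)).
\]
Apply this to $y_t=T_tx-\tau(x)$, where $x\in\ax$ is self-adjoint. H\"older's inequality and \eqref{be} give
\[
-\frac{\mathrm d}{\mathrm dt}\|y_t\|_p^2\le4(p-1)\|\Ga(T_tx)\|_{p/2}\le4(p-1)e^{-2\al t}\|\Ga(x)\|_{p/2}.
\]
By ergodicity $\|y_t\|_p\to0$. Integrating over $t\ge0$ completes the proof.
\end{proof}

\section{Examples and illustrations}
We first test the sharpness of Theorem \ref{main}. We then show that the implications in \eqref{chain} are strict, and we end with a 1-cocycle.

\begin{exam}[Powers of one measure]
Theorem \ref{main} gives the upper bound in
\[
c\max\{\sqrt p\,P_2(\mu),P_p(\mu)\}\le\sup_nP_p(\mu^{\otimes n})\le C\sup_{2\le q\le p}\sqrt{p/q}\;P_q(\mu).
\]
For the lower bound, test on functions of one coordinate and on $n^{-1/2}\sum_if(x_i)$, using the central limit theorem and the law of large numbers. The two sides are comparable whenever $P_q(\mu)/\sqrt q$ is comparable to a monotone function of $q$.

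The bound \eqref{supconv} also sees the number of factors. If $\mu$ is uniform on $[0,1]$, then $P_q(\mu)\le1$ for all $q$, and we get $P_p(\mu^{\otimes n})\le C\sqrt{\min\{p,n\}}$. The function $\sum_ix_i$ shows that this is the right order.
\end{exam}

\begin{exam}[A subgaussian measure without log-Sobolev inequality]
For $k\ge1$ let $I_k=(2^{-k},2^{1-k}]$. Put $w=1$ on the left half of $I_k$ and $w=4^{-k}$ on its right half $I_k'$. Let $\mu$ be the probability measure on $(0,1]$ with density proportional to $w$. For $x\in I_k$,
\[
\int_0^xw\cdot\int_x^1\frac1w\le2^{1-k}\cdot2^{k+1}=4.
\]
By Muckenhoupt's criterion \cite{Mu}, the operator $\phi\mapsto\int_x^1\phi(y)\dd y$ has norm at most $4$ on $L_2(\mu)$. It has norm at most $1$ on $L_\infty(\mu)$. Interpolation gives $P_p(\mu)\le8$ for all $p\ge2$. By Corollary \ref{tens}, the powers $\mu^{\otimes n}$ are subgaussian with a constant independent of $n$.

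On the other hand, let $f_k\in\cx$ equal $1$ to the left of $I_k'$ and $0$ to its right, with $0\le f_k\le1$ and $|f_k'|\le2^{k+2}$. Then $\int|f_k'|^2\dd\mu\le C2^{-k}$. Both $\int f_k^2\dd\mu$ and $\mu(f_k\ne0)$ are of order $2^{-k}$. By Jensen's inequality, the entropy of $f_k^2$ is at least $ck2^{-k}$ for large $k$. So $\mu$ satisfies no log-Sobolev inequality, and the theorem of Aida and Stroock has no converse even in dimension free form.
\end{exam}

\begin{exam}[Talagrand's inequality is not sufficient]
Let $\xi:[0,\infty)\to\rz^2$ be a smooth embedded spiral of unit speed which approaches the unit circle from inside. Let $\mu$ be the image of $\frac12e^{-|s|}\dd s$ under $s\mapsto\xi(|s|)$. The two-sided exponential measure satisfies a transportation-entropy inequality with cost $c\min\{|s-s'|^2,|s-s'|\}$ \cite{Ta}. This cost dominates a multiple of $|\xi(|s|)-\xi(|s'|)|^2$. Hence $\mu$ satisfies Talagrand's quadratic inequality.

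Using a tubular neighborhood of a compact arc, we can write every $\phi\in C_c^\infty(0,\infty)$ as $f\circ\xi$, where $f\in\cx$ and $|\nabla f|\circ\xi=|\phi'|$. Choose $\phi\ge0$ with $|\phi'|\le1$ and $\phi\ge p/2$ on $[p,p+1]$. Then $\|f\|_p\ge cp$ and $\ez_\mu f\le1$. So $P_p(\mu)\ge cp$ for large $p$, and $\mu$ is not subgaussian.
\end{exam}

Recall from \cite{JZ2} that a 1-cocycle $b$ on a discrete group $G$ defines a standard semigroup $T_t\la(g)=e^{-t\psi(g)}\la(g)$ on the group von Neumann algebra $LG$, where $\psi(g)=\|b(g)\|^2$. We take $\ax=\cz G$. The 1-cocycle is subgaussian if this semigroup is. For an ergodic semigroup, the modified log-Sobolev inequality with constant $\al>0$ is equivalent to $\Ent(T_t\rho)\le e^{-\al t}\Ent(\rho)$ for all densities $\rho$ and all $t\ge0$.

\begin{exam}[Reed--Solomon 1-cocycles]\label{code}
Let $r\ge8$ be an integer, and let $\ell\ge4^{r^2}$ be a prime. Let $G_r$ be the additive group of polynomials of degree less than $r$ over $\fz_\ell$, and put
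\[
\psi_r(g)=\ell^{-1}\,\#\{z\in\fz_\ell:g(z)\ne0\}.
\]
This is the squared length of the 1-cocycle $b(g)=(2\ell)^{-1/2}\sum_z(\de_{(z,g(z))}-\de_{(z,0)})$ in $\ell_2(\fz_\ell^2)$. Identify $LG_r$ with the functions on the dual group $\fz_\ell^r$. Then $A=1-R$, where
\[
Rf(x)=\ell^{-2}\sum_{s,z\in\fz_\ell}f\big(x+s(1,z,\dots,z^{r-1})\big).
\]
By Jensen's inequality, $|f-Rf|^2\le2\Ga(f)$.

A nonzero polynomial in $G_r$ has fewer than $r$ roots, so $\|R-\tau\|_{2\to2}\le r/\ell\le\ell^{-1/2}$. For $p\le r^2$, interpolation gives $\|R-\tau\|_{p\to p}\le2\ell^{-1/p}\le1/2$. Hence
\[
\|f-\tau(f)\|_p\le2\|f-Rf\|_p .
\]
For $p>r^2$ we use $\|R^{r+1}-\tau\|_{2\to\infty}\le\ell^{r/2}\ell^{-(r+1)/2}\le1/2$, which gives
\[
\|f-\tau(f)\|_p\le2(r+1)\|f-Rf\|_p\le4\sqrt p\,\|f-Rf\|_p .
\]
So $\psi_r$ is subgaussian with constant $6$, for every $r$.

Entropy decays slowly, however. The density $\rho$ of a point mass has $\Ent(\rho)=r\ln\ell$. In unit time the random walk makes a Poisson number of steps with mean $1$, and each step has Shannon entropy at most $2\ln\ell$. The Poisson variable itself has Shannon entropy less than $2$. Therefore
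\begin{equation}\label{slow}
\Ent(T_1\rho)\ge(1-4/r)\Ent(\rho).
\end{equation}

Now let $G=\bigoplus_{k\ge1}G_{8^k}$ and $\psi(g)=\sum_k4^k\psi_{8^k}(g_k)$. The semigroup is ergodic, and $\Ga=\sum_k4^k\Ga_k$, where $\Ga_k$ is the gradient form of the $k$-th coordinate. Let $\tau_k$ denote integration in that coordinate. For $f\in\cz G$,
\[
\|f-\tau(f)\|_p\le\sum_k\|f-\tau_kf\|_p\le6\sqrt p\sum_k\|\Ga_k(f)^{1/2}\|_p\le6\sqrt p\,\|\Ga(f)^{1/2}\|_p.
\]
So this 1-cocycle is subgaussian, and Theorem \ref{tal} applies to it. Suppose that it satisfied the modified log-Sobolev inequality with constant $\al$. Then \eqref{slow}, applied in the $k$-th coordinate at time $4^{-k}$, would give $\exp(-\al4^{-k})\ge1-4\cdot8^{-k}$ for every $k$. This forces $\al=0$.
\end{exam}

\end{document}
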